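# Latin squares sampled from Latinons, and sharp rates of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantitative forms of the main theorems on Latinons, the limit objects of Latin squares. A matrix of order $n$ sampled from any Latinon can typically be turned into a Latin square by moving its entries $n^{-1/2+o(1)}$ on average, and this exponent is optimal. Consequently every Latinon is within cut distance $O(1/\sqrt{\log n})$ of a Latin square of each order $n$, and the space of Latinons has covering number $\exp\exp\Theta(\varepsilon^{-2})$. Both bounds are sharp. We also obtain the optimal counting lemma, and we disprove the conjectured removal lemma for Latin squares.

## 1 Introduction

The aim of this paper is to find the rates in the limit theory of Latin squares built by Garbe, Hancock, Hladký and Sharifzadeh [GHHS]. Three of their results concern us.

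- **(F1) Compactness.** The space of Latinons is compact [GHHS, Theorem 3.13].
- **(F2) Approximation.** Every Latinon is a limit of Latin squares [GHHS, Theorem 3.14].
- **(F3) Counting.** Latinons at cut distance $\varepsilon$ have $k\times\ell$ pattern densities that differ by $O(\varepsilon^{1/(2k\ell)})$ [GHHS, Lemma 4.5].

Their proof of (F2) uses Keevash's theorem on designs and gives no rate. For graphs and permutations, approximation follows from sampling. A matrix sampled from a Latinon is not a Latin square, however, and the authors of [GHHS] doubted that a Latinon defines any reasonable random Latin square.

We show that the Latin square nearest to the sample is such a model. This gives (F2) for every order, with the optimal rate in the cut distance and a polynomial rate for densities. It also gives the optimal form of (F1). We then find the correct order of magnitude in (F3). Finally, we show that approximation cannot in general preserve the absence of a pattern, which refutes [GHHS, Conjecture 12.1].

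### 1.1 Related work

The closest earlier rate is the sampling lemma [GHHS, Lemma 4.9]. It places the sampled matrix within cut distance $O((\log n)^{-1/8})$ of the Latinon. We know of no later improvement of the bounds in (F1)–(F3). Latinons were applied to quasirandomness in [CKLM], and general distribution-valued graphons are studied in [ADW].

For graphons, the rate $1/\sqrt{\log n}$ comes from the weak regularity lemma [FK, BCLSV], and matching lower bounds appear in [CF, KV]. Our lower bound is in the same spirit. For Latinons one must regularise a continuum of kernels at no extra cost. We do so with a weighted entropy increment; entropy increments are used in [Tao].

We borrow several other ideas:

- matrix concentration for random Laplacians, as in [SS];
- the rounding method of Beck and Fiala [BF];
- Hilton's theorem on outline squares [Hi], which replaces Keevash's theorem;
- the dyadic factorisation of boxes, as in [MNT].

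The logarithms in our counting lemma reflect the unboundedness of triangular truncation in the cut norm [Mi]. Pattern avoidance in the lines of a Latin square is studied in [EG]. For permutations the removal lemma is true; see [GHKP].

### 1.2 Organisation of the paper

Section 2 contains definitions and tools, and Section 3 states the results. In Sections 4 and 5 we turn a sample into a Latin square, first fractionally and then exactly. Section 6 completes the approximation theorem, and Section 7 treats lower bounds and compactness. The counting lemma is proved in Section 8 and the removal conjecture is refuted in Section 9. Section 10 lists what remains open.

## 2 Basic definitions and notation

### 2.1 General notation

Logarithms are natural. A *line* of a matrix is a row or a column. Dyadic intervals are half-open, and those of *level* $j$ have length $2^{-j}$. For a kernel $F$ on a product of probability spaces, put
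$$\|F\|=\sup_{|u|,|v|\le1}\iint u(x)F(x,y)v(y).$$
The cut norm satisfies $\|F\|_\square\le\|F\|\le4\|F\|_\square$. Matrices are regarded as kernels with uniform measures.

### 2.2 Latinons

Let $(\Omega,\mu)$ be a standard atomless probability space. A *Latinon* is a pair $L=(W,f)$. Here $f:\Omega\to[0,1]$ is measure preserving, and $W$ measurably assigns a probability measure on $[0,1]$ to each point of $\Omega^2$. We require that $\int W(x,y)\,dy$ and $\int W(x,y)\,dx$ are Lebesgue measure, for almost all $x$ and $y$ respectively.

We call $f(x)$ the *position* of $x$, and write $F_t(x,y)=W(x,y)([0,t))$. Note that $\|F_t-F_s\|_1=|t-s|$. In examples we describe the random row and the random column separately; both can be realised on $\Omega=[0,1]^2$, with $f$ the first coordinate. A Latin square $T$ of order $n$ is represented on $[0,1]$ by placing the uniform measure on $[(T_{ij}-1)/n,T_{ij}/n]$ in cell $(i,j)$.

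To *sample* a $k\times\ell$ matrix $Z$ from $L$, choose independent points $x_1,\dots,x_k,y_1,\dots,y_\ell$. Then draw $Z_{ij}$ from $W(x_i,y_j)$ independently, and sort the rows and columns by position. Before sorting, the sample has the following properties and their transposes.

- **(S1)** Given all the $x_i$, the columns of $Z$ are independent and identically distributed, and each entry is uniform on $[0,1]$.
- **(S2)** Given $y_j$, the entries of column $j$ are independent and uniform.

A *pattern* $A\in\mathcal R(k,\ell)$ is a $k\times\ell$ matrix with entries $1,\dots,k\ell$. Its density $t(A,L)$ is the probability that the entries of the sample are ordered as in $A$. For a matrix $T$, the density $t(A,T)$ is the proportion of $k\times\ell$ submatrices ordered as in $A$.

### 2.3 The cut distance and couplings

Put $O^f(x,y)=\mathbf 1[f(x)<f(y)]$. The cut distance of $L=(W,f)$ and $L'=(W',f')$ is
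$$\delta(L,L')=\inf_{\varphi,\psi}\Big(\|O^f-O^{f'\circ\varphi}\|_\square+\|O^f-O^{f'\circ\psi}\|_\square+\sup_V\|(W-W'^{\varphi,\psi})(V)\|_\square\Big).$$
Here $\varphi,\psi$ range over measure preserving bijections and $V$ over intervals.

For couplings $\pi,\sigma$ of the two ground spaces, let $\Delta_t=F_t(x,y)-F'_t(x',y')$, a kernel with respect to $\pi\otimes\sigma$. The *cost* of $(\pi,\sigma)$ is
$$\sup_t\|\Delta_t\|+\int|f-f'|\,d\pi+\int|f-f'|\,d\sigma .$$

**Lemma 2.1.** *The infimum $d$ of the costs satisfies $\delta/2\le d\le4\delta$.*

*Proof.* For measure preserving $f,g$ we have $\|f-g\|_1\le2\|O^f-O^g\|_\square$, because $\int O^f(x,y)\,dy=1-f(x)$. Changing one side of the comparison at a time gives
$$\|O^f-O^g\|_1\le2\|f-g\|_1.\tag{1}$$
Every interval is a difference of two initial intervals, up to endpoints, which carry no mass. This proves the inequalities when the infimum is restricted to couplings given by bijections.

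The restriction does not change the infimum. Given $\alpha>0$, approximate $f,f'$ and the kernels $F_t,F'_t$ with $t\in\alpha\mathbb Z$ within $\alpha$ in $L^1$ by step functions. Up to $O(\alpha)$, the cost then depends only on the masses that $\pi,\sigma$ give to products of steps. Bijections can realise these masses. ∎

### 2.4 Tools

We use the inequalities of Bernstein, Hoeffding, McDiarmid, Khintchine, Pinsker and Dvoretzky–Kiefer–Wolfowitz (DKW), together with three further results.

**Theorem 2.2** (matrix Chernoff bound [Tr, Theorem 1.1]). *Let $X_j$ be independent positive semidefinite $N\times N$ matrices of operator norm at most $R$, with $\sum\mathbb EX_j=\mathrm{Id}$. Then $\sum X_j\succeq\mathrm{Id}/2$ with probability at least $1-Ne^{-1/(8R)}$.*

**Theorem 2.3** (first sampling lemma). *Let $|F|\le1$, and let $F[X,Y]=(F(x_i,y_j))_{i,j\le n}$ for independent random points. With probability $1-O(e^{-c\sqrt n})$ we have $\|F[X,Y]\|=O(\|F\|+n^{-1/4})$, where $c>0$ is absolute.*

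This is [Lo, Lemma 10.6], applied to the symmetric kernel that $F$ defines on two copies of $\Omega$.

**Theorem 2.4** (Hilton [Hi]). *Cut the rows, columns and symbols $[n]$ into blocks of sizes $(p_i)$, $(q_j)$ and $(s_l)$. Suppose that nonnegative integers $a_{ijl}$ satisfy*
$$\sum_la_{ijl}=p_iq_j,\qquad \sum_ja_{ijl}=p_is_l,\qquad \sum_ia_{ijl}=q_js_l.$$
*Then some Latin square has, for all $i,j,l$, exactly $a_{ijl}$ cells in block $(i,j)$ with a symbol from block $l$.*

## 3 Statements of the main results

For a Latin square $T$ and a real matrix $Z$, both of order $n$, let
$$\operatorname{disp}(T,Z)=\frac1{n^2}\sum_{i,j}\Big|\frac{T_{ij}}n-Z_{ij}\Big|.$$
Sample $Z$ from $L$. The *$L$-random Latin square* $\mathbf L_n$ is the Latin square that minimises $\operatorname{disp}(\cdot,Z)$, with ties broken by a fixed rule.

**Theorem 3.1 (Approximation).** *There are an absolute constant $C$, and a constant $C_A$ for each pattern $A$, with the following property. For every Latinon $L$ and every $n\ge2$, each of these bounds holds with probability at least $1-Cn^{-2}$:*

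1. $\operatorname{disp}(\mathbf L_n,Z)\le Cn^{-1/2}\log^{3/2}n$;
2. $\delta(L,\mathbf L_n)\le C/\sqrt{\log n}$;
3. $|t(A,\mathbf L_n)-t(A,L)|\le C_An^{-1/2}\log^{3/2}n$.

By the Borel–Cantelli lemma, almost every sequence $(\mathbf L_n)$ satisfies each of these bounds for all large $n$. The first bound is optimal up to the logarithm, and the second up to the constant.

**Theorem 3.2 (Lower bounds).** *There is $c>0$ such that the following hold for all $n\ge2$.*

1. *Every Latinon satisfies $\mathbb E\operatorname{disp}(\mathbf L_n,Z)\ge cn^{-1/2}$.*
2. *Some Latinon is at cut distance at least $c/\sqrt{\log n}$ from every Latin square of order $n$.*

**Theorem 3.3 (Compactness).** *As $\varepsilon\to0$, the least number of balls of radius $\varepsilon$ that cover the space of Latinons is $\exp\exp\Theta(\varepsilon^{-2})$.*

Let $\omega_{k,\ell}(\varepsilon)$ be the supremum of $|t(A,L)-t(A,L')|$ over $A\in\mathcal R(k,\ell)$ and $\delta(L,L')\le\varepsilon$. By transposition we may assume $k\ge\ell$.

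**Theorem 3.4 (Counting lemma).** *For fixed $k\ge\ell$ and $\varepsilon\to0$ we have $\omega_{k,\ell}(\varepsilon)=O(\varepsilon\log^k(1/\varepsilon))$. If $k\ge3$ and $\ell\ge2$, then*
$$\omega_{k,\ell}(\varepsilon)=\Theta\big(\varepsilon\log^k(1/\varepsilon)\big).$$

The removal conjecture [GHHS, Conjecture 12.1] says that a Latin square in which $A$ has density $o(1)$ is at entrywise $\ell^1$-distance $o(n^3)$ from a Latin square with no copy of $A$.

**Theorem 3.5 (No removal lemma).** *Let $A=(1\;2\;4\;3)\in\mathcal R(1,4)$. There are $c>0$ and Latin squares $T_n$ of order $n$ such that $t(A,T_n)\to0$ and, for all large $n$, every Latin square $T$ of order $n$ with $t(A,T)=0$ satisfies $\sum_{i,j}|T(i,j)-T_n(i,j)|\ge cn^3$.*

## 4 Repairing the marginals of a sample

In this section $Z$ is an unsorted $N\times N$ sample from a Latinon, and $N$ is large. Our goal is the following fractional statement.

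**Proposition 4.1.** *With probability $1-O(N^{-4})$ there are probability densities $\rho_{ij}$ on $[0,1]$ whose average along each line is identically $1$, and such that for all $i,j$,*
$$\int|s-Z_{ij}|\,\rho_{ij}(s)\,ds=O(N^{-1/2}\log^{3/2}N).$$

For a dyadic interval $I$, let $h_I$ be $1$ on its left half, $-1$ on its right half and $0$ elsewhere. The line averages of $h_I(Z_{ij})$ typically have size $\sqrt{|I|/N}$. The next lemma reduces them to about $|I|/\sqrt N$, using only cells whose value already lies in $I$.

**Lemma 4.2.** *There is an absolute constant $C_0\ge20$ with the following property. Put $K=C_0\sqrt{\log N/N}$, and let $I$ be a dyadic interval of length $u\ge20\sqrt{\log N/N}$. With probability $1-O(N^{-5})$ there is a matrix $E^I$ such that*

- (a) *$E^I_{ij}=0$ unless $Z_{ij}\in I$, and $|E^I_{ij}|\le K/u$;*
- (b) *every line average of $h_I(Z_{ij})-E^I_{ij}$ is at most $Ku$ in absolute value.*

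*Proof.* Put $\kappa=u^2N$, so that $400\log N\le\kappa\le N$. Let $S_j=\{i:Z_{ij}\in I\}$ and $h_j=(h_I(Z_{ij}))_i\in\mathbb R^N$. Split the columns into two sets $J_1,J_2$ of nearly equal size, and put $D=\sum_{j\in J_1}h_j$.

We shall construct a matrix $E$ with the required support and zero column sums, such that
$$|E_{ij}|=O\Big(\sqrt{\tfrac{\log N}\kappa}\Big),\qquad \Big|D(i)-\sum_jE_{ij}\Big|=O\big(\sqrt{\kappa\log N}\big).\tag{2}$$
Adding the matrix obtained by exchanging $J_1$ and $J_2$ corrects all row sums and changes no column sum. Adding the two matrices from the transposed construction then proves the lemma.

*The good event.* Call column $j$ *typical* if
$$uN/2\le|S_j|\le2uN\qquad\text{and}\qquad\Big|\sum_ih_j(i)\Big|\le C_1\sqrt{uN\log N}.$$
For a large absolute constant $C_1$, property (S2) and Bernstein's inequality show that this fails with probability at most $N^{-30}$. Hence, with probability $1-N^{-10}$, the points $x_i$ are such that the conditional failure probability is at most $N^{-20}$. Condition on such points. By (S1), the columns are now independent, $\mathbb Eh_j=0$, and $\mathbb P(i\in S_j)=u$.

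Let $\Pi_j$ be the orthogonal projection onto the vectors that are supported on $S_j$ and have sum zero. Put
$$M=\kappa\,\mathrm{Id}+\sum_{j\in J_2}\Pi_j .$$
With probability $1-O(N^{-8})$, all of the following hold:

- every column is typical;
- each $i$ lies in $d_i\ge uN/4$ of the sets $S_j$ with $j\in J_2$;
- $\|D\|_\infty=O(\sqrt{uN\log N})$;
- $M\succeq\frac12\mathbb EM$.

The last statement is Theorem 2.2 applied to the matrices $(\mathbb EM)^{-1/2}(\Pi_j+\kappa\,\mathrm{Id}/|J_2|)(\mathbb EM)^{-1/2}$, whose norms are at most $4/\kappa$.

*The correction.* Put $a=M^{-1}D$. Let column $j$ of $E$ be $\Pi_ja$ for $j\in J_2$, and zero otherwise. The column sums vanish, $|E_{ij}|\le2\|a\|_\infty$, and the vector of row sums is $D-\kappa a$. So (2) follows once we show
$$\|a\|_\infty=O\big(\sqrt{\log N/\kappa}\big).\tag{3}$$

Write $\bar v(S)$ for the average of a vector $v$ on $S$. Then
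$$(Mv)(i)=(\kappa+d_i)v(i)-\sum_{j\in J_2:\,i\in S_j}\bar v(S_j).$$
Looking at a largest coordinate gives $\|Mv\|_\infty\ge\kappa\|v\|_\infty$. The same formula gives
$$\|a\|_\infty\le\frac{4\|D\|_\infty}{uN}+\max_{j\in J_2}|\bar a(S_j)|.$$
The first term satisfies (3), since $uN\ge\kappa$.

*Bounding the averages.* Condition on the columns in $J_2$, assuming those statements above that concern only these columns. Fix $j'\in J_2$ and put $v=M^{-1}\mathbf 1_{S_{j'}}/|S_{j'}|$. Then
$$\bar a(S_{j'})=\sum_{j\in J_1}\langle v,h_j\rangle$$
is a sum of independent variables of mean zero. Since $M\succeq\kappa\,\mathrm{Id}$ and $|S_{j'}|\ge uN/2$,
$$\|v\|_\infty\le\frac2{\kappa uN},\qquad\langle v,Mv\rangle\le\frac2{\kappa uN},\qquad\|v\|_2^2\le\frac2{\kappa^2uN}.$$

For a typical column $j$ we have $|\langle v,h_j\rangle|\le4/\kappa$. Moreover $\langle v,h_j\rangle=\langle\Pi_jv,h_j\rangle+\bar v(S_j)\sum_ih_j(i)$. By Cauchy–Schwarz,
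$$\langle v,h_j\rangle^2\le4uN\langle v,\Pi_jv\rangle+O(\log N)\sum_{i\in S_j}v(i)^2 .$$
The inequality $M\succeq\frac12\mathbb EM$ gives $\sum_{j\in J_1}\mathbb E\langle v,\Pi_jv\rangle\le4\langle v,Mv\rangle$. Also $\mathbb E\sum_{i\in S_j}v(i)^2=u\|v\|_2^2$.

Replace the terms from atypical columns by zero. This changes the mean of the sum by at most $N^{-18}$. By the preceding estimates, the variance is then
$$O(1/\kappa+\log N/\kappa^2)=O(1/\kappa).$$
Bernstein's inequality yields $|\bar a(S_{j'})|=O(\sqrt{\log N/\kappa})$ with probability $1-O(N^{-8})$. A union bound over $j'$ proves (3). ∎

*Proof of Proposition 4.1.* Choose $J$ with $K\le2^{-J}<2K$. Apply Lemma 4.2 to all dyadic intervals of level less than $J$. Put $\theta_r=2^rK$ and $\gamma_r=1-\theta_0-\dots-\theta_r$, so that $0\le\gamma_r\le1$ for $r<J$. Define
$$\tilde\rho_{ij}=1+\sum_{r<J}\ \sum_{I\text{ of level }r}\gamma_r2^r\big(h_I(Z_{ij})-E^I_{ij}\big)h_I .$$

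Let $I_r$ be the interval of level $r$ containing $Z_{ij}$, and let $e_r=2^r\mathbf 1_{I_r}$. Only the intervals $I_r$ contribute to the sum, and $e_{r+1}-e_r=2^rh_{I_r}(Z_{ij})h_{I_r}$. Summation by parts gives
$$\tilde\rho_{ij}=\gamma_{J-1}e_J+\sum_{r<J}\big(\theta_re_r-\gamma_r2^rE^{I_r}_{ij}h_{I_r}\big).$$
By (a), the $r$-th bracket is nonnegative. It is supported on $I_r$ and has integral $\theta_r$. Thus $\tilde\rho_{ij}$ is a probability density, and its mean distance from $Z_{ij}$ is at most $2K+JK$.

Write $1+R_i$, $1+C_j$ and $1+B$ for the averages of $\tilde\rho$ over row $i$, over column $j$ and over all cells. By (b), the functions $R_i,C_j,B$ are bounded in absolute value by $\eta=JK$. They have integral zero. Put
$$\rho_{ij}=\frac{\tilde\rho_{ij}+3\eta-R_i-C_j+B}{1+3\eta}.$$
These are probability densities, and all their line averages equal $1$. The mean distance from $Z_{ij}$ has grown by at most $3\eta$. Finally, $\eta=O(N^{-1/2}\log^{3/2}N)$. ∎

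## 5 Constructing Latin squares

**Proposition 5.1.** *Let $n$ be large and $N=n-\lceil10\sqrt n\rceil$. For $i,j\le N$, let $Z_{ij}\in[0,1]$, and let $\rho_{ij}$ be probability densities on $[0,1]$ with all line averages identically $1$. Then some Latin square $T$ of order $n$ satisfies*
$$\sum_{i,j\le N}\Big|\frac{T_{ij}}n-Z_{ij}\Big|\le\sum_{i,j\le N}\int|s-Z_{ij}|\rho_{ij}(s)\,ds+O(n^{3/2}).$$

*Proof.* Cut the symbols into consecutive blocks of sizes $s_l\in[\sqrt n,3\sqrt n]$. Let $B_l\subseteq[0,1]$ be the corresponding intervals. Put $a_{ijl}=\int_{B_l}\rho_{ij}$, and give this variable the price $\operatorname{dist}(Z_{ij},B_l)$.

The variables in each cell sum to $1$. We also track three families of sums:
$$r_{il}=\sum_ja_{ijl},\qquad c_{jl}=\sum_ia_{ijl},\qquad t_l=\sum_{i,j}a_{ijl}.$$
Initially $r_{il}=c_{jl}=Ns_l/n$ and $t_l=N^2s_l/n$.

Suppose that $V>0$ variables are fractional, and freeze the others. Impose that all cell sums stay fixed, as well as each tracked sum containing at least seven fractional variables. A cell with a fractional variable contains at least two, and each variable lies in three tracked sums. So there are at most $V/2+3V/7<V$ nontrivial equations.

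We can therefore move in a nonzero direction that preserves these equations and does not raise the total price, until another variable reaches $0$ or $1$. Repeating this makes all variables integral. Each tracked sum changes by at most $6$.

Since $(n-N)s_l/n\ge10$, the rounded variables satisfy
$$r_{il}\le s_l,\qquad c_{jl}\le s_l,\qquad t_l\ge N^2s_l/n-6\ge(2N-n)s_l .$$
Regard the first $N$ rows as singleton blocks and the remaining rows as one block $*$. Do the same for the columns, and set
$$a_{i*l}=s_l-r_{il},\qquad a_{*jl}=s_l-c_{jl},\qquad a_{**l}=t_l-(2N-n)s_l .$$
These numbers are nonnegative and satisfy the equations of Theorem 2.4. In the resulting Latin square, each cell $(i,j)$ with $i,j\le N$ holds a symbol from its chosen block. Each $B_l$ has length at most $3/\sqrt n$, so the bound follows. ∎

## 6 Proof of the approximation theorem

### 6.1 A weak regularity lemma

For a finite partition $\mathcal P$ of $\Omega$, let $F_{\mathcal P}$ be the kernel obtained by averaging $F$ over products of parts.

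**Lemma 6.1.** *For every Latinon, finite partition $\mathcal P_0$ and $\varepsilon>0$, there is a refinement $\mathcal P$ with at most $4^{30/\varepsilon^2}|\mathcal P_0|$ parts such that $\|F_t-(F_t)_{\mathcal P}\|_\square\le\varepsilon$ for all $t$.*

*Proof.* For a dyadic interval $I$, let $p_I=(W(\cdot,\cdot)(I))_{\mathcal P}$. Define
$$\Phi(\mathcal P)=\sum_{j\ge1}2^{-j/2}\sum_{I\text{ of level }j}\int p_I\log(2^jp_I).$$
The inner sum lies in $[0,j\log2]$, so $0\le\Phi<6$.

Suppose that the conclusion fails for some $t<1$, with witness $R\times C$. Refine $\mathcal P$ by $R$ and $C$ to obtain $\mathcal Q$, with corresponding kernels $q_I$. Write $[0,t)$ as a disjoint union of dyadic intervals $I_j$, at most one of each level $j\ge1$. Then $\sum_j\|q_{I_j}-p_{I_j}\|_1>\varepsilon$.

For $I$ of level $j$, both $2^jp_I$ and $2^jq_I$ are probability densities on $\Omega^2$. By Pinsker's inequality,
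$$\int q_I\log(2^jq_I)-\int p_I\log(2^jp_I)=\int q_I\log\frac{q_I}{p_I}\ge2^{j-1}\|q_I-p_I\|_1^2 .$$
Cauchy–Schwarz now gives
$$\varepsilon^2<\big(\Phi(\mathcal Q)-\Phi(\mathcal P)\big)\sum_{j\ge1}2^{1-j/2}\le5\big(\Phi(\mathcal Q)-\Phi(\mathcal P)\big).$$
Starting from $\mathcal P_0$, we therefore stop after at most $30/\varepsilon^2$ refinements. ∎

### 6.2 Proof of Theorem 3.1

We may assume that $n$ is large. Put $\eta=n^{-1/2}\log^{3/2}n$. Every probabilistic statement below holds with probability $1-O(n^{-2})$.

*Part 1.* Apply Propositions 4.1 and 5.1 to the first $N$ rows and columns of the unsorted sample. The other $O(n^{3/2})$ cells add $O(n^{-1/2})$ to the displacement. Sorting the rows and columns preserves the Latin property.

*Part 2.* Take $\varepsilon=C'/\sqrt{\log n}$ with $C'$ large. Apply Lemma 6.1 to the preimage under $f$ of a partition into $\lceil1/\varepsilon\rceil$ equal intervals. This gives $|\mathcal P|\le n^{1/4}$.

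By Hoeffding's inequality, the proportions of sampled rows in the parts are within total variation $\varepsilon$ of their measures. We can thus couple $x\sim\mu$ with a uniform index $i$ so that $x$ and $x_i$ lie in the same part with probability at least $1-\varepsilon$. By DKW, the sorted rows satisfy $|f(x_i)-i/n|\le\varepsilon$. Couple the columns in the same way. Both position terms in the cost are then $O(\varepsilon)$.

For $t\in\frac1n\mathbb Z\cap[0,1]$, consider the kernels
$$F_t,\quad(F_t)_{\mathcal P},\quad(F_t)_{\mathcal P}[X,Y],\quad F_t[X,Y],\quad\mathbf 1[Z<t],\quad\mathbf 1[\mathbf L_n/n\le t].$$
Consecutive kernels differ by $O(\varepsilon)$ in $\|\cdot\|$, simultaneously for all these $t$. The five reasons are as follows.

1. This is Lemma 6.1.
2. This follows from the choice of the couplings.
3. This is Theorem 2.3, applied to $F_t-(F_t)_{\mathcal P}$.
4. Given $X$ and $Y$, the difference has independent bounded entries of mean zero. Hoeffding's inequality and a union bound over the $4^n$ pairs of sign vectors bound its norm by $O(n^{-1/2})$.
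5. The two indicators can differ only in a cell that moved by more than $\sqrt\eta$, or whose final value is within $\sqrt\eta$ of $t$. By Part 1, these cells have proportion $O(\sqrt\eta)$.

Other values of $t$ add $O(1/n)$. Lemma 2.1 completes Part 2.

*Part 3.* Let $A\in\mathcal R(k,\ell)$. We have $\mathbb Et(A,Z)=t(A,L)$. Generate each entry from $x_i$, $y_j$ and an independent seed. Changing a row, a column or a seed changes $t(A,Z)$ by at most $k/n$, $\ell/n$ or $k\ell/n^2$, respectively. McDiarmid's inequality gives
$$|t(A,Z)-t(A,L)|=O_A\big(\sqrt{\log n/n}\big).$$

Put $U=\mathbf L_n/n$. By (S2) and DKW, in every line of $Z$ or $U$ the proportion of entries in any interval is its length up to $O(\eta)$. Choose $k$ row indices and $\ell$ column indices independently and uniformly; repetitions have probability $O_A(1/n)$.

Consider two cells $c,c'$ of the chosen submatrix. By symmetry, assume that their column indices were chosen separately. Given the rows, $c$ and $c'$ are then independent and uniform within their rows. Their comparison can differ in $Z$ and $U$ only if $Z_{c'}$ lies between $Z_c$ and $U_c$, or $U_c$ lies between $Z_{c'}$ and $U_{c'}$. Each event has probability at most $\operatorname{disp}(\mathbf L_n,Z)+O(\eta)=O(\eta)$. Summing over pairs of cells gives $|t(A,\mathbf L_n)-t(A,Z)|=O_A(\eta)$. ∎

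## 7 Lower bounds and compactness

Let $\nu$ be a probability measure on $\{\pm1\}^q$ that is invariant under negation. Define a Latinon $L_\nu$ as follows. A row has a type $x\sim\nu$, a column has a uniform type $(j,e)\in[q]\times\{\pm1\}$, and positions are independent of types. The value is uniform on $[0,\frac12)$ if $ex_j=1$, and uniform on $[\frac12,1]$ otherwise.

**Lemma 7.1.** *Suppose that $\delta(L_\nu,L')\le1/(100\sqrt q)$. Then there are a coupling $\pi$ of the rows and vectors $m(x')\in\mathbb R^q$, depending only on the function $F'_{1/2}(x',\cdot)$, such that*
$$\int\|x-m(x')\|_2\,d\pi\le0.15\sqrt q.$$
*If $L'=L_{\nu'}$, then $m(x')=Mx'$ for a matrix $M$ with entries in $[-1,1]$.*

*Proof.* By Lemma 2.1, there are couplings $\pi,\sigma$ of cost at most $1/(20\sqrt q)$. Put
$$m(x')_j=\mathbb E_\sigma\big[e\,(2F'_{1/2}(x',y')-1)\mid j\big].$$
This is linear as claimed when $L'=L_{\nu'}$. For $w\in\{\pm1\}^q$, test $2\Delta_{1/2}$ against the column function $ew_j$. Since $2F_{1/2}-1=ex_j$, we obtain
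$$\frac1q\int|\langle x-m(x'),w\rangle|\,d\pi\le\frac1{10\sqrt q}.$$
Average over $w$ and apply Khintchine's inequality $\mathbb E|\langle a,w\rangle|\ge\|a\|_2/\sqrt2$. ∎

A point of $\{\pm1\}^q$ within Euclidean distance $\sqrt q/2$ of $m$ differs from the sign vector of $m$ in at most $q/4$ places. By Hoeffding's inequality,
$$\text{a ball of radius }\sqrt q/2\text{ contains at most a proportion }e^{-q/8}\text{ of }\{\pm1\}^q.\tag{4}$$

*Proof of Theorem 3.2.* In row $i$, every Latin square has total displacement at least $|\sum_jZ_{ij}-(n+1)/2|$. The entries of an unsorted row are independent and uniform, so this has expectation $\Omega(\sqrt n)$. This proves Part 1.

For Part 2, let $\nu$ be uniform and $q=\lceil8\log(3n)\rceil$. Suppose that a Latin square of order $n$ is within $1/(100\sqrt q)$ of $L_\nu$. In Lemma 7.1, $m$ takes at most $n$ values. By Markov's inequality, $n$ balls of radius $\sqrt q/2$ cover at least $70\%$ of the cube. This contradicts (4). ∎

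*Proof of Theorem 3.3.* By Theorem 3.1, the Latin squares of order $n=\lceil e^{C^2/\varepsilon^2}\rceil$ form an $\varepsilon$-net. There are at most $n^{n^2}$ of them.

For the lower bound, let $q$ be large and $s=\lfloor e^{q/8}/100\rfloor$. For $S=(x^1,\dots,x^s)$, let $L_S=L_\nu$, where $\nu$ is uniform on the multiset of points $\pm x^i$.

Fix $S'$, and suppose that $\delta(L_S,L_{S'})\le1/(100\sqrt q)$. Round the entries of $M$ in Lemma 7.1 to multiples of $1/(20q)$. The integral there is still at most $0.2\sqrt q$. Hence at least half of the $x^i$ lie in the symmetric set formed by the balls of radius $\sqrt q/2$ about the points $Mx'$, $x'\in\pm S'$. By (4), this set has measure at most $1/50$.

For uniformly random $S$, a union bound over the rounded matrices shows that this has probability at most
$$(40q+1)^{q^2}\,2^s\,50^{-s/2}\le2^{-s}.$$
So at least $2^s$ balls of radius $1/(200\sqrt q)$ are needed to cover the Latinons $L_S$. ∎

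## 8 Proof of the counting lemma

### 8.1 The upper bound

Let $\delta(L,L')\le\varepsilon$, and take couplings $\pi,\sigma$ of cost at most $5\varepsilon$. Draw $k$ independent rows from $\pi$ and $\ell$ independent columns from $\sigma$, without sorting. Then $t(A,L)/(k!\ell!)$ is the probability that the positions increase and the values are ordered as in $A$.

By (1), replacing the positions $f$ by $f'$ changes this probability by $O(\varepsilon)$. We then replace $W$ by $W'$ in one cell at a time. In every intermediate model, given all the rows, the columns are independent and each value is uniform. The transposed statement also holds. In particular, ties have probability zero.

Consider the replacement in cell $c=(i,j)$. Let $\mathcal E$ be the event that the positions increase and all the other values are correctly ordered. The value at $c$ must lie between its predecessor and its successor in $A$. So the change is a difference of at most two terms of the form
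$$\mathbb E\big[\mathbf 1_{\mathcal E}\,\Delta_{Z_s}(x_i,y_j)\big],\qquad s\ne c.\tag{5}$$
We bound (5) by $O(\varepsilon\log^k(1/\varepsilon))$ when $s$ is outside column $j$. Otherwise $s$ is outside row $i$, and the transposed argument gives the exponent $\ell\le k$.

Let $\xi$ record all the rows, all the columns other than $j$, and the values in those columns. Let $b\in[0,1]^k$ consist of the position of column $j$ and its $k-1$ values outside $c$. Each coordinate $b_r$ is uniform and independent of $\xi$. We can write
$$\mathbf 1_{\mathcal E}=u(\xi)\,v(b)\prod_{r=1}^k\mathbf 1[\alpha_r(\xi)<b_r<\beta_r(\xi)].$$
Here $u$ checks the comparisons within $\xi$, and $v$ checks those within $b$. The numbers $\alpha_r,\beta_r$ are the nearest prescribed neighbours of $b_r$ in $\xi$, or $0$ and $1$ if there are none.

Round all $\alpha_r,\beta_r$ to multiples of $2^{-J}$, where $J=\lceil\log_2(1/\varepsilon)\rceil$. This changes (5) by $O(\varepsilon)$. Each rounded interval is a disjoint union of at most two dyadic intervals of each level $0,\dots,J$. The product therefore splits into $(2J+2)^k$ terms $\mathbf 1[b\in B(\xi)]$. In each term, $B(\xi)$ is empty or is a cell of one fixed partition of $[0,1)^k$.

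Give the cells of this partition independent random signs $\chi$. Put $\chi(\emptyset)=0$, and let $\chi(b)$ be the sign of the cell containing $b$. Then
$$\mathbf 1[b\in B(\xi)]=\mathbb E_\chi\,\chi(B(\xi))\chi(b).$$
It thus suffices to bound $\mathbb E[u(\xi)v(b)\Delta_{Z_s}(x_i,y_j)]$ for arbitrary $|u|,|v|\le1$.

Let $\bar v(y)$ be the conditional expectation of $v(b)$ given $y_j=y$ and the rows. It does not depend on $x_i$. The absolute value of our expectation is at most
$$\mathbb E\Big|\int\bar v(y)\,\Delta_{Z_s}(x_i,y)\,d\sigma(y)\Big|.$$
The value $Z_s$ is independent of all the rows. Integrating over $x_i$ first, we obtain the bound $\sup_t\|\Delta_t\|\le5\varepsilon$. ∎

### 8.2 The lower bound

Every $k\times2$ density is a linear combination of $k\times\ell$ densities with coefficients in $[0,1]$. So we may take $\ell=2$. Put $m=k-1\ge2$, and choose a prime $N$ between $\varepsilon^{-1/(5k)}$ and $2\varepsilon^{-1/(5k)}$. Finite sets carry uniform probability measures unless stated otherwise.

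*Two kernels.* On $\mathbb F_N=\{0,\dots,N-1\}$, define
$$s(a,b)=\operatorname{sgn}(b-a),\qquad \Gamma(a,b)=\cot\frac{\pi(b-a)}N,\qquad\Gamma(a,a)=0.$$
The kernel $\Gamma$ is antisymmetric and has zero line averages. Its operator norm is at most $1$, by the identity $\sum_{j=1}^{N-1}\cot(\pi j/N)\sin(2\pi rj/N)=N-2r$ for $0<r<N$. Also
$$\lambda:=\langle s,\Gamma\rangle=\frac1N\sum_{j=1}^{N-1}\Big(1-\frac{2j}N\Big)\cot\frac{\pi j}N=\Theta(\log N).$$

Let $G$ be the set of tuples $g=(a,\beta_1,\dots,\beta_m)$, where $a\in\mathbb F_N$ and each $\beta_i$ is an affine bijection of $\mathbb F_N$. With indices modulo $m$ and $x\in\mathbb F_N^m$, define
$$H(g,g')=s(a,a')\,\mathbb E_x\prod_is\big(\beta_i(x_i),\beta'_{i+1}(x_{i+1})\big),$$
$$\phi(g,g')=\Gamma(a,a')\sum_x\prod_i\Gamma\big(\beta_i(x_i),\beta'_{i+1}(x_{i+1})\big).$$
The kernel $\phi$ has zero line averages. Both $\|\phi\|_\infty$ and $M:=|G|$ are at most $N^{2k}$.

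**Claim 8.1.** *We have $\|\phi\|_{\rm op}\le2^m$ and $\langle H,\phi-\phi^{\mathsf T}\rangle=\Omega(\log^kN)$.*

*Proof.* Let $\beta$ be a random affine bijection. For functions $u,v$ on $\mathbb F_N$, at least one of mean zero,
$$\mathbb E\,u(\beta(x))v(\beta(x'))=c(x,x')\langle u,v\rangle.\tag{6}$$
Here $c(x,x)=1$, and $c(x,x')=-1/(N-1)$ for $x\ne x'$. Put $\theta=N/(N-1)$. With counting measure, the matrix $c$ has operator norm $\theta$, and $\sum c(x,x')^2=N\theta$.

Consider the map $\Theta$ that sends a family $(u_x)_{x\in\mathbb F_N}$ of mean-zero functions to $\beta\mapsto\sum_xu_x(\beta(x))$. By (6), its squared norm is $\theta$. Apart from the factor $\Gamma(a,a')$, the operator $\phi$ is $\Theta^{\otimes m}(\mathrm{Id}\otimes B)(\Theta^{\otimes m})^*$, where $B$ is $\Gamma^{\otimes m}$ composed with a cyclic permutation of tensor factors. Hence $\|\phi\|_{\rm op}\le\theta^m\le2^m$.

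Applying (6) to each $\beta_i$ and $\beta_i'$ gives
$$\langle H,\phi\rangle=\theta^m\lambda^k,\qquad\langle H,\phi^{\mathsf T}\rangle=-\theta^m\lambda\,\tau,\qquad \tau=\mathbb E\prod_is(a_i,b_{i+1})\Gamma(b_i,a_{i+1}),$$
where the $a_i,b_i$ are independent and uniform. If $m=2$, then $\tau=\lambda^2$, and the claim follows.

If $m\ge3$, then $\tau$ is a product of traces $\operatorname{tr}(s\Gamma)^r$, one for each cycle of $i\mapsto i+2$. Each cycle has length $r\ge2$. The operator $s\Gamma$ has Hilbert–Schmidt norm at most $1$, so $|\tau|\le1$. The claim follows again. ∎

*The Latinons.* A column has a uniform type $g\in G$ and a position uniform in $[a/N,(a+1)/N)$. The rows form $k$ consecutive blocks, of measures $p_1,\dots,p_k$.

In block $i\le m$, a row has a uniform type $x\in\mathbb F_N$. Its value is uniform in $[\beta_i(x)/N,(\beta_i(x)+1)/N)$.

For block $k$, identify $G$ with $\mathbb Z_M$ and put $V_h=[h/M,(h+1)/M)$. A row has a uniform type $x\in\mathbb Z_M$. Let $F^0_t(x,g)$ be the distribution function of the equal mixture of the uniform measures on $[0,1]$ and on $V_{x+g}$. With $\alpha=2^{-k}\varepsilon$, set
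$$F^\pm_t(x,g)=F^0_t(x,g)\pm\alpha\,\phi(g,h-x)\operatorname{dist}(Mt,\mathbb Z)\qquad(t\in V_h).$$
These are distribution functions, because $\alpha M\|\phi\|_\infty\le\frac12$ for small $\varepsilon$. Every block has uniform marginals in both directions. We obtain two Latinons $L_p^\pm$ with
$$\delta(L_p^+,L_p^-)\le2\alpha\|\phi\|_{\rm op}\le\varepsilon.$$

Let $P^\pm(g,g')$ be the probability that a row of block $k$ has a smaller value in column $g$ than in column $g'$. This is $\mathbb E_x\int F^\pm_t(x,g)\,dF^\pm_t(x,g')$. The quadratic terms cancel in the difference, and integration by parts gives
$$P^+-P^-=\frac\alpha4\big(\phi-\phi^{\mathsf T}\big).$$

Now sample $k$ sorted rows and two independent columns $y,y'$, with values $z_i,z_i'$. Consider
$$\Psi=\operatorname{sgn}\big(f(y')-f(y)\big)\,\mathbf 1[z_k<z_k']\prod_{i\in\mathbb Z_m}\operatorname{sgn}(z'_{i+1}-z_i).$$
Its expectation is a linear combination of $k\times2$ densities with coefficients in $[-1,1]$. It is also a homogeneous polynomial of degree $k$ in $p$, and the coefficient of $p_1\cdots p_k$ is $k!\langle H,P^\pm\rangle$.

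By Claim 8.1, the two coefficients differ by $\Omega(\varepsilon\log^k(1/\varepsilon))$. The coefficients of such a polynomial are bounded by a constant, depending on $k$, times its maximum absolute value on the simplex. So for some $p$, some $k\times2$ density differs between $L_p^+$ and $L_p^-$ by $\Omega(\varepsilon\log^k(1/\varepsilon))$. ∎

## 9 Failure of the removal lemma

*Proof of Theorem 3.5.* Define a Latinon $L$ as follows. Independently of its position, a row has a uniform shift $x\in[0,1]$ and an independent sign $e$, with $\mathbb P(e=1)=2/3$. Its value in the column at position $y$ is $x+ey\bmod1$.

Four entries of a row always form a cyclic shift of $1234$ or of $4321$. Thus $t(A,L)=0$. Let $T_n$ be a typical outcome of $\mathbf L_n$, with underlying sample $Z$. By Theorem 3.1, $t(A,T_n)\to0$ and $\operatorname{disp}(T_n,Z)\to0$. By DKW, we may assume that the sampled column positions and the pairs $(x,e)$ have discrepancy $o(1)$.

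Fix a small absolute constant $\varepsilon>0$; implicit constants below do not depend on it. Suppose that $n$ is large, $T$ avoids $A$, and $\sum|T-T_n|\le\varepsilon^4n^3$. Call an entry *regular* if $|T_{ij}/n-Z_{ij}|\le\varepsilon$. All but $\varepsilon n$ rows have at most $\varepsilon n$ irregular entries. Among these rows, call a row

- *rising* if $e=1$ and $x\in[0.05,0.5]$;
- *falling* if $e=-1$ and $x\in[0.5,0.6]$.

*The rows are monotone.* Consider the regular entries in columns $0.08n$ to $0.22n$. In a rising row they increase: a descent, preceded by regular entries near columns $0.02n$ and $0.04n$, would form $A$. In a falling row they decrease: an ascent, followed by regular entries near columns $0.7n$ and $0.8n$, would form $A$.

For each such row $r$, join consecutive regular entries by segments, obtaining a monotone function $p_r$. Call a segment a *unit step* if its increment is $(1,\pm1)$. There are $0.14n-O(\varepsilon n)$ segments, and their total width and total height are each at most $0.14n+O(\varepsilon n)$. So the widths and heights of the other segments sum to $O(\varepsilon n)$. Put $\beta_r=0$ on unit steps and $\beta_r=1+|p_r'|$ elsewhere. Then
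$$\int\beta_r=O(\varepsilon n).\tag{7}$$

*There are many crossings.* Let $Q_0$ be an interval of columns that starts at $\lceil n/10\rceil$ and has length $\zeta n$, a power of two with $1/20<\zeta\le1/10$. A rising row $r$ and a falling row $s$ cross over $Q_0$ whenever
$$0.2+O(\varepsilon)<x_s-x_r<0.2+2\zeta-O(\varepsilon).$$
Let $n_-\ge n/31$ be the number of falling rows. The number of crossing pairs is at least
$$n_-\big(\tfrac43\zeta-O(\varepsilon)\big)n.\tag{8}$$

*There are few crossings.* Subdivide $Q_0$ dyadically down to unit intervals. Call one of these intervals *$r$-bad* if the average of $\beta_r$ on it is at least $1/2$. By (7), $Q_0$ is not $r$-bad, and the maximal $r$-bad intervals have total length $O(\varepsilon n)$.

First consider a crossing that lies in no bad interval of either row. Both rows then make unit steps there. Suppose that the falling row goes from $v+1$ to $v$. Entries in a column are distinct, so the rising row must go from $v$ to $v+1$. This determines the rising row. Hence there are at most $n_-\zeta n$ such crossings.

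For any other crossing, take the largest interval $Q$ that contains it and is bad for one of the two rows. Call that row $r$, and charge the crossing to $(r,Q)$. The parent $Q'$ of $Q$ is bad for neither row. So both functions vary by at most $2|Q'|$ on $Q'$, and the other row makes at least $|Q'|/2$ unit steps there.

That row therefore has at least $|Q'|/2$ entries in the columns of $Q'$ with values within $4|Q'|$ of $p_r(\min Q')$. There are $O(|Q'|^2)$ such column–value pairs, and each occurs in just one row. Thus $(r,Q)$ is charged $O(|Q|)$ times. Summing over $r$ and its maximal bad intervals gives $O(\varepsilon n^2)$ crossings.

Altogether there are at most $n_-\zeta n+O(\varepsilon n^2)$ crossings. For small $\varepsilon$, this contradicts (8). ∎

## 10 Possible further work

### 10.1 The logarithm in the displacement

Theorems 3.1 and 3.2 leave a factor $\log^{3/2}n$ between the bounds on the expected displacement. We do not know whether it can be removed.

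### 10.2 The best rate for densities

We do not claim that Theorem 3.1(3) is optimal when the Latin square may be chosen freely. The error cannot be $o(1/n)$ for all patterns. Indeed, a proportion $\Omega(1/n)$ of the $2\times2$ submatrices of a Latin square contain a repeated symbol, whereas the $2\times2$ densities of a Latinon sum to $1$. The best exponent thus lies between $1/2$ and $1$.

### 10.3 Small patterns

The lower bound in Theorem 3.4 does not cover $2\times2$ patterns, or patterns with a single row or column.
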